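# Spatial Correlations of Weakly Coupled Chebyshev Information Shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of diffusively coupled Chebyshev maps $T_3$ show a vanishing nearest-neighbour correlation at a coupling $c$ close to $1/137$. We determine the two-site correlations rigorously for every odd order $N$ as $c\to0$. The result holds at times between $\log_N(1/c)$ and a small power of $1/c$, uniformly in the lattice size. At distances one and two the correlation is $c$ times an explicit log-periodic function, and beyond that it is smaller. On the ring, the nearest-neighbour function has logarithmic mean $\frac12(1-1/\ln N)$, which almost vanishes for $N=3$. The next-nearest-neighbour function is strictly positive, so no sufficiently weak coupling leaves the ring uncorrelated. For $N=3$ on lattices of large degree we prove that the nearest-neighbour correlation has infinitely many zeros, recurring in the ratio 9. For the ring this conclusion is reduced to one explicit inequality, which we do not prove.

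## 1. Introduction

How a weak interaction creates correlations between chaotic subsystems is a basic question of statistical mechanics. For uniformly expanding local maps there is a rigorous theory [1, 2]. It does not cover maps with critical points, whose response to perturbations is singular already in one dimension [3, 4].

Chebyshev maps are the simplest examples of this kind. They are conjugated to Bernoulli shifts, and their invariant density is a canonical distribution for the Tsallis index $q=3$. Yan and Beck [5] coupled $T_3$ maps on a ring and located numerically a zero of the spatial nearest-neighbour correlation (SNNC) at $c=0.0073084(48)$. They related it to the fine structure constant and interpreted it as a state of maximal spatial randomness. Beck [6] had earlier found zeros at $0.0073038(17)$ and $0.0008164(8)$, and attributed the ratio of about 9 to the charge of the d-quark. To our knowledge, no analytic formula for this correlation has been given.

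The closest analytic work is that of Groote and Beck [7], continued in [8]. Assuming approximate independence of neighbouring sites, they computed the density near $\pm1$ perturbatively. They obtained corrections of order $\sqrt c$ to one-site averages, with log-period $\ln N^2$. The picture of a site that passes a critical point and then collects its neighbours' values near $\pm1$ is theirs, as is the series $W$ below. For odd $N$ this effect cancels in spatial correlations. These are of order $c$ and involve *two* sites making such passages at nearly the same time. We compute this term, without assuming independence at positive times.

Section 2 states the results. Section 3 collects expansion and mixing estimates. Section 4 isolates the passages through critical points, and section 5 evaluates the contribution of a pair of them. Section 6 studies the sign of the limiting functions and returns to the value $1/137$.

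## 2. The spatial correlation function at weak coupling

Let $N\ge3$ be odd and $T=T_N$, where $T_M(\cos\theta)=\cos M\theta$. The lattice is a finite simple graph of degree $d\ge2$, and $(Py)^j$ is the mean of $y$ over the neighbours of $j$. The dynamics is
$$x_n=(1-c)y_n+cPy_n,\qquad y_n^j=T(x_{n-1}^j).$$
On a ring this is the system of [5]. Initially $x_0^j=y_0^j=\cos\varphi_j$, where the $\varphi_j$ are independent with a common density in $C^\infty[0,\pi]$. This includes the uniform initial data of [5] and the invariant law $d\mu=dx/(\pi\sqrt{1-x^2})$.

Put $\nu=(N-1)/(2N)$, $u_m=N^m\sqrt c$ and
$$W(x)=\sum_{k\ge0}N^{-2k}T^k(x),\qquad w=W(1)=\frac{N^2}{N^2-1},\qquad f_u(\beta)=\sqrt\beta\,J_1(u\sqrt\beta),$$
with $J_1$ the Bessel function. The function $W$ is odd, and Lipschitz in the angle $\arccos x$. For $0\le\beta\le4w$,
$$|f_u(\beta)|\le C\min(u,u^{-1/2}).\tag{1}$$

Let $\zeta_0=1$, and for $\ell\ge1$ let $\zeta_\ell$ be uniform on the finite set $T^{-\ell}(1)\setminus T^{-(\ell-1)}(1)$. Let $\xi_1,\xi_2,\dots$ have law $\mu$, all these variables being independent. For $\kappa=\pm1$ define
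$$g_{\kappa,\ell}(u)=\mathbb E\,f_u\Big(2w-\tfrac2d\big[\kappa W(\zeta_\ell)+W(\xi_1)+\dots+W(\xi_{d-1})\big]\Big),$$
$$\Phi_d(c)=\frac1d+2\nu^2\sum_{\kappa=\pm1}\kappa\sum_{m,\ell\in\mathbb Z}g_{\kappa,0}(u_m)\,g_{\kappa,|\ell|}(u_{m+|\ell|}).\tag{2}$$
Finally, let $(z_k)_{k\in\mathbb Z}$ be the stationary orbit $z_{k+1}=T(z_k)$ with marginal law $\mu$, and put
$$o_u(v)=\mathbb E\big[f_u(2w-v-W(\xi_1))-f_u(2w+v-W(\xi_1))\big],$$
$$X=\sum_{m\in\mathbb Z}o_{u_m}(W(z_{-m})),\qquad \Psi(c)=\nu^2\,\mathbb EX^2.\tag{3}$$
By (1), $\Phi_d$ and $\Psi$ are continuous and invariant under $c\mapsto N^2c$.

**Theorem 1.** *Let $\gamma=10^{-5}$. As $c\to0$, uniformly in the lattice and in $\log_N(1/c)\le n\le c^{-\gamma}$,*
$$\mathbb E[x_n^ix_n^j]=c\,\Gamma(c)+O(c^{1+\gamma}).$$
*On a ring with at least five sites, $\Gamma=\Phi_2$ at distance one, $\Gamma=\Psi$ at distance two, and $\Gamma=0$ at greater distances. For neighbours in any triangle-free lattice of degree $d$, $\Gamma=\Phi_d$.*

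We have not tried to optimize $\gamma$.

**Theorem 2.**

*(a) The mean of $\Phi_2$ over a period of $\ln c$ is $\frac12\left(1-\frac1{\ln N}\right)$.*

*(b) For every odd $N\ge3$, $\min_c\Psi(c)>0$.*

*(c) For all sufficiently large odd $N$, $\min_c\Phi_2(c)>0$.*

*(d) For $N=3$ and all sufficiently large $d$, $\Phi_d$ takes both signs.*

At time $n$ the spatial range of dependence is $2n$. Spatial averages on large rings therefore converge to these expectations, and Theorem 1 describes the SNNC averaged over any admissible window of times.

## 3. Expansion and mixing properties of the coupled system

Write $\varepsilon=\sqrt c$. We assume throughout that $c$ is small and that $n$ lies in the range of Theorem 1. Thus $N^n\ge\varepsilon^{-2}$ and $\log(1/\varepsilon)\lesssim n\le\varepsilon^{-2\gamma}$. All times are at most $n$. Implicit constants depend only on $N$, $d$, the initial density and orders of differentiation.

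Let $x_s^j=\cos\theta_s^j$ and $y_s^j=\cos\psi_s^j$ with angles in $[0,\pi]$, and let $\partial_j=\partial/\partial\varphi_j$. Put
$$p_0^j=\sin\varphi_j,\qquad p_s^j=T'(x_{s-1}^j)/N\quad(s\ge1).$$
Then $\sin\psi_s=|p_s|\sin\theta_{s-1}$, so a small $|p_s|$ marks a passage through a critical point.

Fix a smooth even function $h$ with values in $[0,1]$, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. We say that $G$ has *rate* $\Omega$ in $\varphi_j$ if $|\partial_j^kG|\lesssim\Omega^k$ for every $k\ge0$. A product of $O(n)$ functions with values in $[0,1]$ and rate $\Omega$ has rate $n\Omega$.

The functions $x_s^j$, $y_s^j$ and $p_s^j/N$ are trigonometric polynomials of degree at most $N^s$, bounded by 1. By the Bernstein–Szegő inequality [9], their derivatives of order $k$ are at most $N^{ks}$, and $|\partial_jx_s^j|\le N^s\sin\theta_s^j$. Dependence on other sites is weaker.

**Lemma 1.** *For $i\ne j$, $T_M(x_s^j)$ has rate $N^s(1+M\sqrt{nc})$ in $\varphi_i$, and $|\partial_i^kp_s^j|\lesssim\sqrt{nc}\,N^{ks}$ for $k\ge1$. For $\rho\le1$, the cutoff $h(p_s^j/\rho)$ has rate $N^s/\rho$ in $\varphi_j$ and rate $N^s(1+\sqrt{nc}/\rho)$ in $\varphi_i$.*

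*Proof.* The function $H(x)=\frac12(|x-1|+|x+1|)=\cosh\operatorname{Im}\arccos x$ is convex on $\mathbb C$ and satisfies $H\circ T=T\circ H$. Let $|\operatorname{Im}\varphi_i|\le tN^{-s}$ with $t\le1$, the other angles being real. Put $\delta_k^j=H(x_k^j)-1$ and $A=(1-c)I+cP$.

Convexity gives first $\delta_k^j\le\cosh(tN^{k-s})-1\le N^{2(k-s)}$, and then, componentwise,
$$\delta_{k+1}\le N^2(1+CN^{2(k-s)})A\delta_k\qquad(k<s).$$
Hence $\delta_s^j\lesssim t^2(A^s)_{ji}\le t^2nc$, that is, $|\operatorname{Im}\arccos x_s^j|\lesssim t\sqrt{nc}$.

Cauchy's estimate with $t=(1+M\sqrt{nc})^{-1}$ gives the first claim. Letting $t\to0$ gives $|\partial_ix_s^j|\lesssim\sqrt{nc}\,N^s$. Bernstein's inequality applied to this derivative, together with the chain rule, gives the rest. ∎

Now fix a site and drop its index. Put $S_s=(\sin^2\theta_s+2c)^{1/2}$, $\Lambda_s=|\partial x_s|/(N^sS_s)$ and $\Lambda_{-1}=1$.

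**Lemma 2.**

*(a) Both $\sin\theta_s$ and $\sin\psi_s$ are $\gtrsim\min_{k\le s}N^{0.9(s-k)}|p_k|$.*

*(b) $\Lambda_s\ge(1-c)^s\prod_{k\le s}(1+Cc/p_k^2)^{-1/2}-s\varepsilon$.*

*(c) If $r\ge\varepsilon$, $|p_s|\lesssim r$, and $|p_k|<2$ for some $k>s$, then $N^{s-k}\lesssim r$.*

*Proof.* By concavity of $1-x^2$, and since $|x_s-y_s|\le2c$,
$$(1-c)\sin^2\psi_s\le\sin^2\theta_s\le\sin^2\psi_s+4c.$$
Choose $b_0>0$ such that $\sin\theta_{s-1}\le b_0$ implies $|p_s|\ge1.01N^{0.9}>2$. Then $\sin\psi_s\ge\min(b_0|p_s|,N^{0.9}\sin\psi_{s-1})$, which gives (a).

For (b) we use
$$|\partial x_s|\ge(1-c)N|p_s||\partial x_{s-1}|-cN^s,\qquad S_s^2\le p_s^2\sin^2\theta_{s-1}+6c.$$
If $|p_s|\ge2$, then $S_s\le|p_s|S_{s-1}$. Otherwise $S_{s-1}\ge b_0$. In both cases
$$\Lambda_s\ge(1-c)(1+Cc/p_s^2)^{-1/2}\Lambda_{s-1}-\varepsilon.$$
The recursion starts from $\Lambda_0=(1+2c/p_0^2)^{-1/2}$.

For (c), iterate $\sin\theta_k\le N\sin\theta_{k-1}+2\varepsilon$ to get $b_0\le\sin\theta_{k-1}\lesssim N^{k-s}r$. ∎

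We shall use two values of a parameter, $\alpha=10^{-2}$ and $\alpha=10^{-4}$, with
$$r=\varepsilon^{1-\alpha}\ge\sqrt{nc},\qquad \rho_*=\varepsilon^{1+\alpha/10}.$$
By (b), $\Lambda_s\ge\frac12$ if $|p_k|\ge r$ for all $k\le s$. If one of these $|p_k|$ is only known to be at least $\rho_*$, then $\Lambda_s\gtrsim\varepsilon^{\alpha/10}$.

The zeros of $T'$ are simple and lie in $(-1,1)$. Hence $|\partial p_s|\gtrsim\Lambda_{s-1}N^s$ whenever $|p_s|$ is below a small constant. We call
$$\{|p_s^j|\le\rho,\ |\partial_jp_s^j|\ge\eta N^s\}$$
a *passage* at site $j$ and time $s$, of radius $\rho$ and slope $\eta\le1$. It is *regular* if $\eta\gtrsim1$.

**Lemma 3.**

*(a) A regular passage has probability $\lesssim\rho$. Two regular passages at different sites have joint probability $\lesssim\rho_1\rho_2$.*

*(b) Consider at most three passages of slope $\eta$ and radii $\rho_k\ge\sqrt{nc}$. Suppose that whenever two of them occur at the same site, at times $s\le s'$, the earlier one has radius $\gtrsim N^{s-s'}$. Then their joint probability is $\lesssim\prod_k(\rho_k/\eta^2)$.*

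*Proof.* Freeze the initial angles at all other sites. It suffices to bound Lebesgue measure in the remaining ones.

(a) By Lemma 1, the map $(\varphi_i,\varphi_j)\mapsto(p_s^i,p_{s'}^j)$ has Jacobian $\gtrsim N^{s+s'}$ in modulus on the event. By Bézout's theorem, each point has at most $4N^{s+s'}$ nondegenerate preimages. The area formula gives the claim. One passage is treated in the same way.

(b) Let the latest passage be at site $j$ and time $s'$, with radius $\rho$. Divide the range of $\varphi_j$ into intervals of length about $\delta\eta N^{-s'}$, with $\delta$ a small constant. On an interval meeting this passage, $|\partial_jp_{s'}^j|\ge\eta N^{s'}/2$ throughout. The passage therefore occupies a fraction $\lesssim\rho/\eta^2$ of it.

An interval meeting one of the other passages lies entirely inside that passage, once its radius is doubled and its slope halved. This follows from Lemma 1 for a different site, and from the assumed separation for the same site. Now use induction. ∎

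**Lemma 4.** *Let $G$ have rate $\Omega\ge1$ in $\varphi_j$. Suppose that on its support $\sin\varphi_j\ne0$, $\sin\theta_s^j\ge b$ and $\Lambda_s^j\ge\eta$. Then for every $k$,*
$$|\mathbb E[T_M(x_s^j)G]|\lesssim\Big(\frac{\Omega}{\eta MN^s}+\frac1{Mb\eta^2}\Big)^k.$$

*Proof.* Absorb the density of $\varphi_j$ into $G$. The Bernstein–Szegő bounds and the chain rule give $|\partial^k\theta_s|\lesssim N^{ks}b^{1-k}$ on the support, while $|\partial\theta_s|\ge\eta N^s$. Hence
$$|\partial^k(1/\partial\theta_s)|\lesssim(\eta N^s)^{-1}\big(N^s/(b\eta)\big)^k.$$
Integrate $e^{\mathrm iM\theta_s}G$ by parts $k$ times in $\varphi_j$. There are no boundary terms. ∎

Choose an integer $K$ with $N^K\asymp\varepsilon^{-1/10}$, and put $r_1=\varepsilon^{1/20}$. For a set $S$ of at most $2d+2$ sites and a time $\tau$, let
$$\chi^S=\prod_{j\in S}\prod_{k\le\tau}\big(1-h(p_k^j/r_1)\big).$$
If $\chi^S\ne1$, some site of $S$ has a first time with $|p_k|\le2r_1$, and this is a regular passage. So $\mathbb P(\chi^S\ne1)\lesssim nr_1$.

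**Lemma 5.** *Let $F$ be a function on $[-1,1]^S$ whose supremum and Lipschitz constant in the angles are at most a fixed power of $1/\varepsilon$. Then*
$$\mathbb E[\chi^SF(T^Kx_\tau)]=\mathbb E[\chi^S]\int F\,d\mu^{\otimes S}+O(\varepsilon^3).$$

*Proof.* Up to $O(\varepsilon^3)$, replace $F$ by a Fejér mean whose degree is a power of $1/\varepsilon$. A nonconstant mode contributes $\mathbb E[\chi^S\prod_iT_{k_iN^K}(x_\tau^i)]$. Choose $j$ with $k_j$ maximal. Apply Lemma 4 with $M=k_jN^K$, $b\asymp r_1$, $\eta=\frac12$ and, by Lemma 1, $\Omega=N^\tau(n/r_1+M\sqrt{nc})$. The bracket is $\lesssim n\varepsilon^{1/20}$, so the mode is smaller than every power of $\varepsilon$. ∎

## 4. Isolating the passages through the critical points

Choose $n'$ with $N^{n-n'}\asymp\varepsilon^{-1/50}$. At a fixed site put
$$Z_s=T_{N^{n-s}}(x_s),\qquad Z_{-1}=0,\qquad Y=Z_{n'}.$$
Thus $Z_s$ is the value that $x_n$ would take if the coupling were switched off after time $s$. For $s\ge1$ we have $Z_{s-1}=T_{N^{n-s}}(y_s)$. Since $|x_s-y_s|\le2c$,
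$$|Z_s-Z_{s-1}|\lesssim N^{n-s}\min(\varepsilon,\ c/\sin\psi_s).\tag{4}$$

Let $h_s=h(p_s/r)$, $\chi_s=\prod_{k\le s}(1-h_k)$ and $\chi_{-1}=1$. Because $\chi_s+\sum_{k\le s}\chi_{k-1}h_k=1$, we have the identity
$$Y=\sum_{s=0}^{n'}\chi_s(Z_s-Z_{s-1})+\sum_{s=0}^{n'}\chi_{s-1}h_s(Y-Z_{s-1}).\tag{5}$$
The main part will be
$$\mathcal M=\sum_{s\in I}\mathcal M_s,\qquad \mathcal M_s=\chi_{s-1}h_s(Y-Z_{s-1}),\qquad I=\{s:\varepsilon^{-1+2\alpha}\le N^{n-s}\le\varepsilon^{-1-\alpha}\}.$$

We need three notions.

- A function $F$ is *null* at $j$ if $\mathbb E[FG]$ is smaller than every power of $\varepsilon$ whenever $G$ has rate $\varepsilon^{1/100}N^n$ in $\varphi_j$.
- A *majorant* at $j$ is a sum $\sum_ka_k1_{B_k}$, where $a_k\ge0$ and each $B_k$ is a regular passage at $j$ of radius $\rho_k$. We also allow the whole space, with $\rho_k=1$. The *mass* of the majorant is $\sum_ka_k\rho_k$.
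- A *double passage* is a regular passage of radius $2r$, followed at the same site by a passage of radius $2\varepsilon^{1/2}$ and slope $\gtrsim\varepsilon^{\alpha/10}$.

**Lemma 6.** *We have $Y=\mathcal M+\mathcal E+(\text{null})$, with the following properties.*

*(a) $|\mathcal E|$ is bounded by a majorant of mass $\lesssim n^2\varepsilon^{1+\alpha/10}$ plus a constant times the sum of $O(n^2)$ indicators of double passages.*

*(b) $|\mathcal M|$, $|\mathcal E|$ and the majorant in (a) are bounded by a majorant of mass $\lesssim n^2r$ whose radii are all at least $r$.*

*(c) Each of the three parts is a sum of $O(n)$ functions of rate $\varepsilon^{1/100}N^n$ in the initial angle of any other site.*

*Proof.* Consider the first sum in (5). Suppose $N^{n-s}\ge\varepsilon^{-1+\alpha/2}$. Then $\chi_s$ has rate $nN^s/r\le n\varepsilon^{\alpha/2}N^n$. Lemma 4, with $b\asymp r$ and $\eta=\frac12$, shows that $\chi_sZ_s$ and $\chi_sZ_{s-1}$ are null.

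By (4) and Lemma 2(a), the other terms of the first sum add up to at most
$$C\varepsilon^{1+\alpha/2}\sum_{k\le n'}\chi_k/|p_k|.$$
Splitting $|p_k|\ge r$ into dyadic ranges gives a majorant of mass $\lesssim n^2\varepsilon^{1+\alpha/2}$. We put these terms in $\mathcal E$.

In the second sum, let $t=\max I$. By (4), $|Y-Z_k|\lesssim\varepsilon^{2\alpha}$ for $t\le k\le n'$. The terms with $s>t$ thus have a majorant of mass $\lesssim n\varepsilon^{2\alpha}r=n\varepsilon^{1+\alpha}$, and go into $\mathcal E$.

There remain the terms with $N^{n-s}>\varepsilon^{-1-\alpha}$. Here $\chi_{s-1}h_sZ_{s-1}$ vanishes for $s=0$. For $s\ge1$ it is null, by Lemma 4 at time $s-1$ as above. Put
$$\tilde\chi=\big(1-h(p_s/\rho_*)\big)\prod_{s<k\le t}\big(1-h(p_k/\varepsilon^{1/2})\big),$$
and split
$$\chi_{s-1}h_sY=\chi_{s-1}h_s\big[(Y-Z_t)+(1-\tilde\chi)Z_t+\tilde\chi Z_t\big].$$

The first piece again has mass $\lesssim\varepsilon^{1+\alpha}$. The second is supported on a regular passage of radius $2\rho_*$ and on double passages. For the latter, take the first $k>s$ with $|p_k|\le2\varepsilon^{1/2}$. Both pieces go into $\mathcal E$.

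For the third piece, note that $N^{t-s}\gtrsim\varepsilon^{-3\alpha}$. On its support, Lemma 2 gives
$$\Lambda_t\gtrsim\eta:=\varepsilon^{\alpha/10},\qquad \sin\theta_t\gtrsim b:=\rho_*\varepsilon^{-2.7\alpha}=\varepsilon^{1-2.6\alpha}.$$
With $M=N^{n-t}\asymp\varepsilon^{-1+2\alpha}$ we get $Mb\eta^2\gtrsim\varepsilon^{-0.4\alpha}$. The cutoffs have rate
$$n(N^s/\rho_*+N^t\varepsilon^{-1/2})\lesssim n\varepsilon^{0.9\alpha}N^n.$$
Lemma 4 shows that this piece is null. This proves (a).

For (b), enlarge the radius $2\rho_*$ to $2r$ and forget the second member of each double passage. Part (c) follows from Lemma 1, since all times involved are at most $n'$, and the radius $\rho_*$ occurs only when $N^s\le\varepsilon^{1+\alpha}N^n$. ∎

From now on $\alpha=10^{-2}$, and $\mathcal M,\mathcal E$ refer to this value. Let $\mathcal R$ be the sum $\mathcal M+\mathcal E$ formed with $10^{-4}$ in place of $\alpha$. Then $\mathcal M$ and $\mathcal R-\mathcal E$ differ by a null function. For $i\ne j$, Lemma 6(c) gives, up to negligible terms,
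$$\mathbb E[Y^iY^j]=\mathbb E[(\mathcal M^i+\mathcal E^i)(\mathcal M^j+\mathcal E^j)]=\mathbb E[\mathcal M^i\mathcal M^j+\mathcal R^i\mathcal E^j+\mathcal E^i\mathcal R^j-\mathcal E^i\mathcal E^j].$$

In the last three terms, products of majorants contribute $\lesssim n^4\varepsilon^{2+10^{-3}-10^{-4}}$ by Lemma 3(a). A double passage satisfies the separation hypothesis of Lemma 3(b), by Lemma 2(c). Products involving one therefore contribute $\lesssim n^4r^2\varepsilon^{1/2-0.6\alpha}$. Hence
$$\mathbb E[Y^iY^j]=\mathbb E[\mathcal M^i\mathcal M^j]+O(\varepsilon^{2+1/2000}).\tag{6}$$

## 5. Correlations generated by a pair of passages

We now prove Theorem 1. Let $S$ consist of $i$, $j$ and their neighbours. We repeatedly use the following fact: if $z$ is the uncoupled continuation of $x$ from a time $\tau$, then
$$|x_k-z_k|+|y_k-z_k|\lesssim cN^{2(k-\tau)}\qquad(k>\tau).\tag{7}$$
It holds because $|T'|\le N^2$.

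**The last steps.** Let $z$ be the uncoupled continuation from time $n'$. Apply Taylor's formula to $Z_s-Z_{s-1}$ for $s>n'$, using (7), $|T_M'|\le M^2$ and $|T_M''|\le M^4$. This gives
$$x_n^i=Y^i+cL^i+O(c^2\varepsilon^{-4/50}),\qquad L^i=\sum_{k<n-n'}T'_{N^k}(z_{n-k}^i)\,\big((P-I)z_{n-k}\big)^i,$$
and $|L^i|\lesssim\varepsilon^{-2/50}$.

By (7) and Lemma 5 with $\tau=n'-K$, we may evaluate $\mathbb E[L^iY^j]$ with $x_{n'}$ distributed according to $\mu^{\otimes S}$. The error is $O(nr_1\varepsilon^{-2/50})=O(n\varepsilon^{1/100})$. We have $Y^j=T_{N^k}(z_{n-k}^j)$ and $\int xT_{N^k}(x)\,d\mu=\frac12\delta_{k0}$. The result is therefore $1/(2d)$ for neighbours and 0 otherwise. Thus
$$\mathbb E[x_n^ix_n^j]=\frac cd\,1_{i\sim j}+\mathbb E[Y^iY^j]+O(cn\varepsilon^{1/100}).\tag{8}$$

**Removing the past.** Fix $s,s'\in I$, say with $\ell=s'-s\ge0$, so that $N^\ell\le\varepsilon^{-3\alpha}$. Now take $\tau=s-1-K$, and let $z$ be the uncoupled continuation from $\tau$. Up to time $s'+K$, the differences in (7) are $O(\varepsilon^{3/2})$.

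If $\mathcal M_s^i\mathcal M_{s'}^j(1-\chi^S)\ne0$, then three regular passages occur: two of radius $2r$, and one of radius $2r_1$ at a time at most $\tau$. By Lemma 3(b), inserting $\chi^S$ changes $\mathbb E[\mathcal M_s^i\mathcal M_{s'}^j]$ by only $O(nr_1r^2)$.

Consider the event
$$\{\chi^S\ne0,\ |p_s^i|\le3r,\ |p_{s'}^j|\le3r\}.$$
On it, neither site has $|p_k|\le2r$ at an earlier time. Up to time $\tau$ this is due to $\chi^S$, and afterwards to Lemma 2(c). So $\chi_{s-1}^i=\chi_{s'-1}^j=1$ on this event, and its probability is $\lesssim r^2$.

**The orbit near an endpoint.** On this event, at site $i$, put
$$\sigma=\operatorname{sign}y_s,\qquad \vartheta=\arccos(\sigma y_s)\lesssim r,\qquad M=N^{n-s},\qquad v_k=1-\sigma x_k.$$
Since $T$ is odd,
$$v_k=(1-c)(1-\sigma y_k)+c\big(1-\sigma(Py_k)^i\big),\qquad 1-\sigma y_{k+1}=N^2v_k+O(v_k^2).$$
In particular $v_k\lesssim N^{2(k-s)}r^2$. Iterate $K$ times and replace the neighbours by $z$. For $\Theta=\arccos(\sigma x_{s+K})$ this gives
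$$N^{-2K}\Theta^2=\vartheta^2+c\beta_i+O(cN^{-2K}+N^{2K}r^4+Kcr^2),$$
where
$$\beta_i=2w-\frac{2\sigma}d\sum_{k\sim i}W(z_s^k).\tag{9}$$
The error is $O(\varepsilon^{2.2})$, so $N^{-K}\Theta=\sqrt{\vartheta^2+c\beta_i}+O(\varepsilon^{1.1})$.

We have $Z_{s+K}=\sigma\cos(MN^{-K}\Theta)$, and (4) gives $|Y-Z_{s+K}|\lesssim\varepsilon MN^{-K}$. As $M\le\varepsilon^{-1.01}$,
$$\mathcal M_s^i=\sigma h(p_s^i/r)\Big[\cos\big(M\sqrt{\vartheta^2+c\beta_i}\big)-\cos M\vartheta\Big]+O(\varepsilon^{0.09}).\tag{10}$$
Within the same error, $p_s^i$ and $\vartheta$ may be evaluated on $z$, because $x_{s-1}^i$ is near an interior point of $[-1,1]$. The same formula holds at site $j$, with time $s'$ and a sign $\sigma'$.

Let $F$ be the product of the two expressions (10), without their error terms, regarded as a function of $z_{s-1}$. It satisfies the hypotheses of Lemma 5, and $\int|F|\,d\mu^{\otimes S}\lesssim r^2$. Hence
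$$\mathbb E[\mathcal M_s^i\mathcal M_{s'}^j]=\int F\,d\mu^{\otimes S}+O(r^2\varepsilon^{0.09}+nr_1r^2).$$

**Integration.** Suppose first that $i$ and $j$ are neighbours. The angle of $z_s^j$ is within $O(r)$ of that of $\sigma'\zeta_\ell$, and all values of $\zeta_\ell$ carry equal weight. The angle of $z_{s'}^i$ is within $O(N^\ell r)$ of that of $\sigma$. Substituting these values in (9) changes $F$ by $\lesssim\varepsilon^{-\alpha}\sqrt{N^\ell r}\le\varepsilon^{0.4}$. After this, $\beta_i$ and $\beta_j$ no longer depend on the two variables $\vartheta$. For non-neighbours no substitution is needed.

For $a\ge0$,
$$\int_{-\infty}^\infty\big[\cos(M\sqrt{\vartheta^2+a^2})-\cos M\vartheta\big]\,d\vartheta=-\pi aJ_1(Ma).\tag{11}$$
Indeed, both sides vanish at $a=0$. Their $a$-derivatives agree by the formula $\int_0^\infty\sin(x\cosh t)\,dt=\frac\pi2J_0(x)$ [10, 10.9.9].

Inserting the cutoff changes (11) by $O(a^2/r)$, uniformly in $M$. To see this, write the integrand as $\operatorname{Re}\,e^{\mathrm iM|\vartheta|}(e^{\mathrm iMD}-1)$ with $D=\sqrt{\vartheta^2+a^2}-|\vartheta|$. Then integrate by parts once, using $|D|\le a^2/|\vartheta|$ and $|D'|\le a^2/\vartheta^2$.

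There are $(N-1)/2$ critical points with value $\sigma$. Near each, $d\mu=d\vartheta/(N\pi)$ with $\vartheta$ signed. Each site therefore contributes $-\sigma\nu\varepsilon f_u(\beta)+O(\varepsilon^{1+\alpha})$, with $u=M\varepsilon$. We obtain
$$\mathbb E[\mathcal M_s^i\mathcal M_{s'}^j]=c\nu^2\sum_{\sigma,\sigma'}\sigma\sigma'\,\mathbb E\big[f_{u_{n-s}}(\beta_i)f_{u_{n-s'}}(\beta_j)\big]+O(\varepsilon^{2+\alpha}).$$
Here all sites other than $i,j$ follow independent stationary uncoupled orbits.

**Summation.** Sum over $s,s'\in I$. By (1), extending both sums to $\mathbb Z$ costs $O(c\varepsilon^{\alpha/2})$. The law of $W(\xi_1)$ is symmetric, and there are three cases.

- For neighbours with no common neighbour, the expectation factorizes into $g_{\kappa,\ell}(u_{n-s})g_{\kappa,0}(u_{n-s'})$ with $\kappa=\sigma\sigma'$. This gives the sum in (2).
- At distance two on the ring, condition on the orbit of the common neighbour. The sums over $(s,\sigma)$ and $(s',\sigma')$ each give $X$, so the result is (3).
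- At greater distance the expectation factorizes, and the sum over $\sigma$ vanishes.

Together with (6) and (8), this proves Theorem 1. ∎

## 6. Vanishing and non-vanishing spatial correlations

We now prove Theorem 2. For $\lambda\in(\mathrm i\pi/\ln N)\mathbb Z$ define the Fourier coefficient
$$\hat\Phi_d(\lambda)=\frac1{\ln N}\int_1^N\Phi_d(u^2)\,u^{-1-2\lambda}\,du.$$
Unfolding the sum over $m$ in (2) leads to the integrals
$$I_\ell(\beta,\beta')=\int_0^\infty f_u(\beta)f_{N^\ell u}(\beta')\,u^{-1-2\lambda}\,du.$$
For $0<\beta\le N^{2\ell}\beta'$, the Weber–Schafheitlin formula [10, 10.22.56], extended to equality by continuity, gives
$$I_\ell=C_\lambda N^{-\ell}\beta\,\beta'^{\,\lambda}\,\mathcal F\Big(\frac{\beta}{N^{2\ell}\beta'}\Big),\tag{12}$$
where
$$\mathcal F(z)={}_2F_1(1-\lambda,-\lambda;2;z),\qquad C_\lambda=\frac{\Gamma(1-\lambda)}{2^{1+2\lambda}\Gamma(1+\lambda)},\qquad |C_\lambda|=\tfrac12.$$

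**Proof of (a).** Take $\lambda=0$, so that $\mathcal F=1$. For $d=2$,
$$\beta=2w-\kappa w-W(\xi_1),\qquad \beta'=2w-\kappa W(\zeta_\ell)-W(\xi_2).$$
If $\ell=0$, then $I_0=\frac12\min(\beta,\beta')$. Both arguments are shifted by $-\kappa w$, so $\sum_\kappa\kappa\,\mathbb EI_0=-w$.

If $\ell\ge1$, then $T^{\ell-1}\zeta_\ell$ is a critical point. Hence
$$N^{2\ell}\beta'\ge N^{2\ell}\sum_{k\ge0}N^{-2k}(1-\kappa T^k\zeta_\ell)\ge N^2\big(1-\cos\tfrac\pi N\big)\ge\tfrac92\ge\beta.$$
Thus $I_\ell=\frac12N^{-\ell}\beta$ and $\sum_\kappa\kappa\,\mathbb EI_\ell=-wN^{-\ell}$. Summing over $\ell\in\mathbb Z$,
$$\hat\Phi_2(0)=\frac12-\frac{2\nu^2w}{\ln N}\cdot\frac{N+1}{N-1}=\frac12-\frac1{2\ln N}.\qquad∎$$

**Proof of (b).** By (1), $X$ is a continuous function on the space of two-sided orbits, where the stationary law has full support. It suffices to show that $X$ is not constant. Then $\Psi(c)>0$ for every $c$, and periodicity and continuity give the claim.

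We have $f_u'(\beta)=\frac u2J_0(u\sqrt\beta)$. Hence $|o_u'|\le u$ for all $u$. For $u\le\frac12$ we have $J_0(u\sqrt\beta)\ge\frac12$, so $-o_u'\ge u/2$. Moreover,
$$1-\cos t\le w-W(\cos t)\lesssim|t|^{3/2}.$$

Compare the orbit $z_{-m}=\cos(N^{-m}t)$, where $t=N^{-k}$, with the fixed point $z\equiv1$. In the difference of the two values of $X$:

- the terms with $u_m>\frac12$ add up to $O(t^{3/2})$, for fixed $c$;
- all other terms are nonnegative;
- for large $k$, the term $m=-k$ is at least $\frac12\sqrt c\,(1-\cos1)\,t$.

The difference is therefore positive for large $k$. ∎

**Proof of (c).** Exactly one $u=u_m$ lies in $[N^{-1/2},N^{1/2})$. By (1), terms involving any other $u_m$ contribute $O(N^{-1/4})$. Also $W(x)=x+O(N^{-2})$ and $|f_u'|\le u/2$. Hence, uniformly in $c$,
$$\Phi_2=\tfrac12\big(1-g_-^2+g_+^2\big)+O(N^{-1/4}),\qquad g_\pm=\mathbb E f_u(2\mp1-\xi_1).$$

If $u\le\frac12$, then $|g_-|\le3u/2\le\frac34$. If $u\ge2$, then $g_-^2\le3(0.41)^2$, since $|J_1|\le0.41$ beyond $2\sqrt2$.

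For $\frac12\le u\le2$ we have $g_-^2\le3\max J_1^2<1.017$. Since $J_1(x)/x$ decreases on $[0,5]$, we also have $g_+\ge J_1(\sqrt2u)/\sqrt2\ge0.33/\sqrt2$.

In every case $g_-^2-g_+^2<0.97$. ∎

**Proof of (d).** Let $N=3$, so that $w=9/8$ and $2\nu^2=2/9$. Here $\zeta_1=-\frac12$, and the three preimages of any point sum to zero. It follows that $\mathbb EW(\zeta_\ell)=-3w\,9^{-\ell}$ for $\ell\ge1$.

As $d\to\infty$, both $\beta$ and $\beta'$ concentrate at $9/4$. By Hoeffding's inequality, deviations of a fixed size have probability exponentially small in $d$. They can be discarded, since (1) gives $|I_\ell|\lesssim3^{-\ell/2}$.

The sign $\kappa$ shifts $(\beta,\beta')$ by $-\frac{2\kappa}d(w,W(\zeta_\ell))$. We apply the mean value theorem to (12) along this direction. For $\ell=0$ the direction is $(1,1)$, and the derivative is
$$C_\lambda\beta'^{\,\lambda}\big[(1+\lambda z)\mathcal F+z(1-z)\mathcal F'\big],\qquad z=\beta/\beta'\le1.$$
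It is continuous across the diagonal, because the Taylor coefficients $a_k$ of $\mathcal F$ are $O(k^{-2})$. Dominated convergence now gives
$$d\,\hat\Phi_d(\lambda)\longrightarrow\delta_{\lambda0}-\frac{C_\lambda(9/4)^\lambda}{\ln3}\,Q(\lambda),$$
where
$$Q(\lambda)=(1+\lambda)\mathcal F(1)+2\sum_{\ell\ge1}3^{-\ell}\Big[\mathcal F+z\mathcal F'-3z(\lambda\mathcal F-z\mathcal F')\Big]_{z=9^{-\ell}}.$$
Since $Q(0)=2$, we have $d\,\hat\Phi_d(0)\to1-1/\ln3>0$.

Now take $\lambda=\mathrm i\omega$ with $\omega=\pi/\ln3=2.85960\ldots$. Gauss's summation formula gives
$$|(1+\lambda)\mathcal F(1)|=\Big|\frac{\Gamma(1+2\lambda)}{\Gamma(1+\lambda)^2}\Big|=\Big(\frac{\tanh\pi\omega}{\pi\omega}\Big)^{1/2}<0.334.$$
The coefficients of $\mathcal F$ satisfy $a_0=1$ and $a_k=a_{k-1}(\lambda-k)(\lambda-k+1)/(k(k+1))$. Expanding in $z$ and summing over $\ell$, the rest of $Q$ equals
$$1+\sum_{k\ge1}t_k,\qquad t_k=\frac{2a_{k-1}(\lambda-k+1)(\lambda-4k)}{k(3^{2k+1}-1)}.$$
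The first terms, rounded, are as follows.

| $k$ | $a_{k-1}$ | $t_k$ |
|---|---|---|
| 1 | $1$ | $-0.629-0.880\,\mathrm i$ |
| 2 | $-4.089-1.430\,\mathrm i$ | $-0.149+0.436\,\mathrm i$ |
| 3 | $2.165+7.318\,\mathrm i$ | $0.100+0.009\,\mathrm i$ |
| 4 | $8.327-3.908\,\mathrm i$ | $0.003-0.015\,\mathrm i$ |

Thus $|1+t_1+\dots+t_4|>0.55$. For $k\ge5$ the recursion gives $|a_{k-1}|\le|a_4|<9.4$, so $|t_k|\le77k/(3^{2k+1}-1)$. These terms sum to less than $0.003$. Therefore
$$|Q(\mathrm i\omega)|>0.55-0.003-0.334>0.21>2(\ln3-1).$$
Hence $|\hat\Phi_d(\mathrm i\omega)|>\hat\Phi_d(0)>0$ for large $d$. This is impossible for a function of constant sign. ∎

**Consequences for the zeros.** Suppose $\Phi_d(c_1)\Phi_d(c_2)<0$. The correlation at a fixed time is a polynomial in $c$. By Theorem 1, for every large $k$ it vanishes between $c_1N^{-2k}$ and $c_2N^{-2k}$, at each time admissible throughout that interval. The same holds for its average over such times.

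By (d), the $T_3$ system on hypercubic lattices of high dimension therefore has infinitely many zeros of the SNNC, recurring in the ratio 9. By (c), a ring with large odd $N$ has no such zeros at weak coupling.

For the $T_3$ ring, (a) gives the mean $0.0448\ldots$, compared with the value $\frac12$ from the last coupling step alone. Pairs of passages thus cancel about 91% of the direct correlation on average, and they do so because 3 is close to $e$. A small oscillation of $\Phi_2$ is then enough to produce zeros.

**We have not proved that $\min\Phi_2<0$ for $N=3$.** The sign changes reported in [5, 6] suggest that it is so. If it is, the ring also has infinitely many zeros in the ratio $9=T_3'(1)$. This scaling offers a purely dynamical explanation of the ratio $8.95$ between the two zeros in [6].

Whatever the sign of $\min\Phi_2$, part (b) shows that for all small $c$ and all admissible $n$ the ring satisfies
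$$\mathbb E[x_n^jx_n^{j+2}]\ge\tfrac12(\min\Psi)\,c>0.$$
A zero of the SNNC in this regime is therefore not a spatially uncorrelated state.

## 7. Conclusion

We have obtained the full two-site correlation function of weakly coupled Chebyshev rings of odd order, to first order in the coupling. An exact formula for its mean explains why $N=3$ is special. Sign changes at distance one recur geometrically whenever the limiting function has them, and the correlation at distance two never vanishes.

The results are asymptotic, so they give no error bound at $c=1/137$ itself. They concern long but finite times. The infinite-time limit is a separate problem, since closely related lattices have stable periodic states at arbitrarily weak coupling [11].
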